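\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\MF}{\mathsf{MF}}
\newcommand{\Eu}{\mathsf{Eu}}
\newcommand{\ch}{\mathsf{ch}}
\newcommand{\End}{\mathsf{End}}
\newcommand{\Mbar}{\overline M}
\newcommand{\cA}{\mathscr A}
\newcommand{\cB}{\mathscr B}
\newcommand{\cD}{\mathscr D}
\newcommand{\cG}{\mathscr G}
\newcommand{\cH}{\mathscr H}
\newcommand{\cO}{\mathscr O}
\newcommand{\cV}{\mathscr V}
\newcommand{\ft}{\mathfrak t}
\newcommand{\bp}{\mathbf p}
\newcommand{\bone}{\mathbf 1}
\newcommand{\para}[1]{\medskip\noindent{\bf #1}\ }

\begin{document}

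\title{Categorical Saito theory and mirror symmetry for permutation orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W$ be a Thom--Sebastiani sum of quasi-homogeneous singularities, and let $S$ be any group of permutations of equal summands. We determine the categorical Saito theory of $W$ orbifolded by $S$, in all directions, including the twisted sectors. Its genus zero potential is a generating series of integrals, over Hurwitz spaces, of the higher genus classes of the summands. For invertible $W$ this gives an all-genus Landau--Ginzburg mirror theorem with non-abelian groups, between $(W,S)$ and $(W^t,G^{\sf max}_{W^t}\rtimes S)$. In general some squares must be added to $W$, and we show that they can be removed under the parity condition of Ebeling and Gusein-Zade. We also compute the genus zero theory, which is nowhere semisimple, of the quotients of the Fermat quintic by subgroups of $A_5$.
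\end{abstract}

\maketitle

\section{Introduction}

\para{Background and motivation.}
Tu~\cite{Tu} attaches to a Landau--Ginzburg orbifold $(W,G)$ a variation of semi-infinite Hodge structures (VSHS) built from the category $\MF_G(W)$. A splitting of its Hodge filtration yields a primitive form and a Frobenius manifold. For $W$ invertible and $G$ diagonal he finds a canonical splitting, and conjectures that the resulting Frobenius manifold is the genus zero FJRW theory of the dual orbifold. For trivial $G$ this is the mirror theorem of~\cite{HLSW,HPSV}. The difficulty with a non-trivial group lies in the twisted sectors. They deform the category without deforming $W$, and the calculations of~\cite{Tu} do not enter them. Recent work treats the ADE singularities~\cite{Bas} and $x^p+y^q$~\cite{XY}.

Takahashi proposed to extend the duality to groups containing permutations: $(W,G\rtimes S)$ should be mirror to $(W^t,G^t\rtimes S)$. Ebeling and Gusein-Zade~\cite{EG1} found that this calls for a \emph{parity condition} on the action of $S$ on the space $V$ of variables:
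\begin{equation}\label{eq:PC}
\dim V^T\equiv \dim V \pmod 2\quad\text{for every subgroup } T\subset S.
\end{equation}
The evidence we know of concerns Euler characteristics and graded state spaces~\cite{EG1,EG2,PWW,BI}. In this paper we prove the full enumerative statement when $G$ is trivial and $S$ permutes summands of $W$.

\para{A mirror theorem for permutation groups.}
Throughout, $I$ is a finite set and $S$ is a group of permutations of $I$. For each $i\in I$ let $f_i$ be a quasi-homogeneous polynomial on $V_i=\C^{m_i}$ with an isolated, degenerate critical point at the origin. Everything indexed by $i$ depends only on the $S$-orbit of $i$. So we may write $f_c$, $m_c$, and so on, for any subset $c$ of an orbit. Put
\[ V=\bigoplus_i V_i,\qquad W=\sum_i f_i,\qquad W^\sharp=W+\sum_{m_i\ \rm odd}y_i^2 .\]
The group $S$ permutes the $V_i$ and the new variables $y_i$. For example, $W$ may be a Fermat polynomial with exponents at least $3$, and $S$ any group of permutation symmetries.

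\begin{Theorem}\label{thm:mirror}
Assume that the $f_i$ are invertible. Endow $\MF_S(W^\sharp)$ with its canonical splitting (Definition~\ref{def:canonical}) and a suitable constant multiple of the volume form.
\begin{enumerate}
\item The resulting Frobenius manifold is isomorphic to that of the FJRW theory of $(W^t,G^{\sf max}_{W^t}\rtimes S)$ (Definition~\ref{def:FJRW}).
\item It is generically semisimple, and its Givental--Teleman theory agrees with this FJRW theory in every genus.
\item If \eqref{eq:PC} holds, the same is true for $\MF_S(W)$. Here one invariant square is added to $W$ if $\dim V$ is odd.
\end{enumerate}
\end{Theorem}

\para{Saito theory of permutation orbifolds.}
Theorem~\ref{thm:mirror} follows from Theorem~\ref{thm:main}, which is a statement about the B-model alone. It says that the \emph{genus zero} theory of $\MF_S(W^\sharp)$ is obtained by evaluating the \emph{all-genus} theories of the $f_i$ on branched covers of rational curves. This is a Hodge-theoretic counterpart of Costello's description of the Gromov--Witten theory of symmetric products~\cite{Cos}.

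We never construct a twisted deformation. The proof has two steps.
\begin{itemize}
\item[1.] We compare the two theories over the untwisted deformations of $W$. On both sides, a $k$-cycle contributes the connection of one summand with $u$ replaced by $u/k$. At a Morse deformation, the idempotents of the A-model are matched with Chern characters of simple matrix factorizations.
\item[2.] The twisted directions are then forced by the rigidity of semisimple Frobenius manifolds. Canonical coordinates coincide at the points we use, so we need this rigidity in the form found by Teleman~\cite{Tel}.
\end{itemize}

\para{Cubics and quintics.}
Section~\ref{sec:cubic} treats two copies of $x^3$. The outcome is the $6$-spin theory, written in terms of $3$-spin classes on double covers. Section~\ref{sec:quintic} treats the Calabi--Yau orbifolds $[X/S]$, with $X$ the Fermat quintic and $S\subset A_5$. Theorem~\ref{thm:quintic} gives their whole genus zero potential.

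\para{What is not proved.}
We do not treat a general diagonal group $G$ on the B-side, nor permutations which rotate a loop polynomial. The FJRW theory of $G^{\sf max}_{W^t}\rtimes S$ is defined from the abelian theory by passing to covers, and we do not compare it with other constructions for non-abelian groups. The higher genus B-model is the Givental--Teleman one.

\para{Conventions.}
We follow~\cite{Tu} for VSHS's, splittings and operations on Hochschild chains. For a family of functions $g$ on $\C^m$ with parameters $b$, put
\[ \cH(g)=\Omega^m_{\C^m}[[b,u]]\big/(ud+dg\wedge)\,\Omega^{m-1}_{\C^m}[[b,u]],\]
with connection $\nabla_X=X+u^{-1}X(g)$ and $\nabla_{u\partial_u}=u\partial_u-\frac m2-u^{-1}g$.

A cohomological field theory (CohFT) $\Omega$ has an even state space $H$, a metric $\eta$ and a flat unit $\bone$. It is \emph{homogeneous of dimension $d$} if $H$ is graded and $\Omega_{g,r}(a_1,\dots,a_r)$ has complex degree $d(g-1)+\sum\deg a_j$. Put $\mu=\deg-d/2$ and $\Eu=\sum(1-\deg e_\alpha)t^\alpha\partial_\alpha$. The shifted theory is $\Omega_t=\sum_k\frac1{k!}\pi_*\Omega(\dots,t^{\otimes k})$, and its product is denoted $\circ_t$. The quantum connection on $H[[t,u]]$ is
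\[ \nabla_v=\partial_v+u^{-1}v\circ_t,\qquad \nabla_{u\partial_u}=u\partial_u+\mu-u^{-1}\Eu\circ_t .\]

\section{Permutation orbifolds of cohomological field theories}\label{sec:cohft}

Let $\Omega_i$ ($i\in I$) be homogeneous CohFTs, with state spaces $H_i$ and dimensions $d_i$.

\para{The construction.}
For $\sigma\in S$ put $H_\sigma=\bigotimes_c H_c$, where $c$ runs over the cycles of $\sigma$ on $I$. An element $s\in S$ maps $H_\sigma$ to $H_{s\sigma s^{-1}}$. Define
\[ H^S=\Big(\bigoplus_{\sigma\in S}H_\sigma\Big)^S,\qquad \eta^S(a,a')=\frac1{|S|}\sum_\sigma\eta(a_\sigma,a'_{\sigma^{-1}}).\]

Let $\Mbar^S_{g,r}(\sigma_1,\dots,\sigma_r)$ be the stack of pointed admissible $S$-covers $P\to C$ with monodromies $\sigma_j$. It is smooth, and the map $\mathsf{st}$ to $\Mbar_{g,r}$ is flat, proper and quasi-finite~\cite{JKK}. Consider the associated cover $\widetilde C=(P\times I)/S$. Its points over the $j$-th marking correspond to the cycles of $\sigma_j$. With these markings $\widetilde C$ is stable, because $\omega^{\log}_{\widetilde C}$ is pulled back from $C$. Each connected component of $\widetilde C$ belongs to one orbit $o\subset I$.

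For $a_j\in H_{\sigma_j}$, let $\Lambda(a_1,\dots,a_r)$ be the product, over the connected components of $\widetilde C$, of the pull-backs of the classes $\Omega_o$. The tensor factors of the $a_j$ are inserted at the corresponding markings.

\begin{Definition}
The \emph{permutation orbifold} of the $\Omega_i$ is given on $H^S$ by
\[ \Omega^S_{g,r}(a_1,\dots,a_r)=|S|^{-r}\sum_{\sigma_1,\dots,\sigma_r}\mathsf{st}_*\Lambda(a_{1,\sigma_1},\dots,a_{r,\sigma_r}).\]
\end{Definition}

Gluing two markings of $C$ glues the corresponding markings of $\widetilde C$. Forgetting an unramified marking of $C$ forgets $|I|$ markings of $\widetilde C$. Hence the axioms of the $\Omega_i$ show that $\Lambda$ is an $S$-equivariant CohFT in the sense of Jarvis--Kaufmann--Kimura. They prove that the quotient of such a theory is a CohFT~\cite[Section 5]{JKK}. This quotient is $\Omega^S$.

By the Riemann--Hurwitz formula, $\Omega^S$ is homogeneous of dimension $\sum_i d_i$, with
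\begin{equation}\label{eq:deg}
\deg\Big(\bigotimes_c v_c\Big)=\sum_c\Big(\deg v_c+\frac{d_c(|c|-1)}2\Big).
\end{equation}
Equivalently, $\mu=\sum_c\mu_c$ on $H_\sigma$. The three-point function is
\begin{equation}\label{eq:3pt}
\Omega^S_{0,3}(a_1,a_2,a_3)=\frac1{|S|}\sum_{\sigma_1\sigma_2\sigma_3=1}\Lambda^0(a_{1,\sigma_1},a_{2,\sigma_2},a_{3,\sigma_3}),
\end{equation}
where $\Lambda^0$ is the degree zero part of $\Lambda$ on the cover of the sphere defined by $\sigma_1,\sigma_2,\sigma_3$. For symmetric products this algebra appears in~\cite{FG}.

\para{Untwisted deformations.}
Let $\ft=\bigoplus_o H_o$, the sum over the orbits of $S$ on $I$. For $v\in H_o$ and $i\in o$, let $v^{(i)}\in\bigotimes_{j\in I}H_j$ have $v$ in position $i$ and $\bone$ elsewhere. Define $\Delta:\ft\to H^S$ by $\Delta(v)=\sum_{i\in o}v^{(i)}$.

\begin{Lemma}\label{lem:shift}
For $t\in\ft$ we have $(\Omega^S)_{\Delta(t)}=(\Omega_t)^S$.
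\end{Lemma}

\begin{proof}
The two sides agree at $t=0$. The left side satisfies $\partial_vY=\pi_*Y(\dots,\Delta v)$, and this equation determines its Taylor coefficients. We check the same equation for the right side.

Let $v\in H_o$. Let $\widetilde{\mathscr C}_o$ be the part belonging to $o$ of the universal associated cover over $\Mbar^S_{g,r}(\sigma_1,\dots,\sigma_r)$. For $i\in o$, the last point $\tilde p\in P$ defines a proper map
\[ q_i:\Mbar^S_{g,r+1}(\sigma_1,\dots,\sigma_r,1)\to\widetilde{\mathscr C}_o,\qquad \tilde p\mapsto[\tilde p,i],\]
of degree $|S|/|o|$. By the unit axiom for $\Omega_t$, we have $\Lambda_t(a_1,\dots,a_r,v^{(i)})=q_i^*\lambda$. Here $\lambda$ is obtained by inserting $v$ at the moving point of $\widetilde{\mathscr C}_o$. The fiber integral of $\lambda$ is $\partial_v\Lambda_t(a_1,\dots,a_r)$, by flat base change and the Leibniz rule over the components of $\widetilde C$. The sum over $i\in o$ contributes a factor $|S|$, which cancels the extra $|S|^{-1}$ in the definition.
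\end{proof}

Suppose that every $(H_i,\circ_t)$ is semisimple. Choose orthonormal bases $\{e_p\}_{p\in P_i}$ with $e_p\circ_t e_q=\delta_{pq}\kappa_pe_p$. For $\bp\in\prod_iP_i$ let $S_\bp$ be its stabilizer. For $\sigma\in S_\bp$ put $[\sigma,\bp]=\bigotimes_ce_{p_c}\in H_\sigma$. These vectors form a basis of $\bigoplus_\sigma H_\sigma$.

\begin{Proposition}\label{prop:A}
\begin{enumerate}
\item The pull-back by $\Delta$ of the quantum connection of $\Omega^S$ is the $S$-invariant part of a direct sum over $\sigma\in S$. The summand of $\sigma$ is the tensor product, over its cycles $c$, of the quantum connection of $\Omega_c$ with $u$ replaced by $u/|c|$.
\item If every $(H_i,\circ_t)$ is semisimple, so is $(H^S,\circ_{\Delta(t)})$. Its minimal ideals are spanned by the vectors
\[ \varepsilon_{\bp,\chi}=\sum_{s\in S/S_\bp}s\cdot\sum_{\sigma\in S_\bp}\chi(\sigma)[\sigma,\bp],\]
where $\bp$ runs over orbit representatives and $\chi$ over the irreducible characters of $S_\bp$.
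\end{enumerate}
\end{Proposition}

\begin{proof}
By Lemma~\ref{lem:shift}, the product is given by \eqref{eq:3pt} applied to $\Omega_t$.

(1) The cover with monodromies $(\sigma,\sigma^{-1},1)$ has one sphere for each cycle $c$. This sphere has one point over each of the first two markings and $|c|$ points over the third. So for $v\in H_o$, the element $\Delta(v)$ acts on $H_\sigma$ by $\sum_{c\subset o}|c|\,(v\circ_t)_c$. The Euler field at $\Delta(t)$ is $\Delta(\Eu)$, and $\mu=\sum_c\mu_c$. This proves (1).

(2) The degree zero part of $(\Omega_t)_{g,r}(e_p,\dots,e_p)$ is $\kappa_p^{2g-2+r}$, and mixed insertions give zero. A connected cover of degree $k$ of the three-pointed sphere has $2g-2+r=k$. Hence the product on $H^S$ is the restriction to invariants of
\[ [\sigma,\bp]\cdot[\sigma',\bp']=\delta_{\bp\bp'}\Big(\prod_i\kappa_{p_i}\Big)[\sigma\sigma',\bp].\]
Thus $H^S$ is the product of the centers of the group algebras $\C[S_\bp]$.
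\end{proof}

\para{Rigidity.}
Let $\K$ be an algebraically closed field of characteristic zero. The next lemma is essentially contained in~\cite[Section 8]{Tel}. In neither part are the eigenvalues assumed to be distinct.

\begin{Lemma}\label{lem:rigid}
Consider a formal Frobenius manifold over $\K$ with an Euler field, semisimple at its base point. Let $U=\Eu\,\circ$.
\begin{enumerate}
\item If $T=\sum_{k\geq1}T_ku^k$ satisfies $u\partial_uT+[\mu-u^{-1}U,T]=0$ at the base point, then $T=0$.
\item The Frobenius manifold is determined by $\eta$, $\mu$, and the values of $\Eu$ and of the product at the base point.
\end{enumerate}
\end{Lemma}

\begin{proof}
Work in the frame of normalized idempotents, so that $U=\mathsf{diag}(w_j)$ with $w_j$ the canonical coordinates. Let $\Psi$ be the matrix whose columns $\Psi_j$ express this frame in a flat one. The quantum connection has a formal fundamental solution $\Psi Re^{-U/u}$ with $R=1+R_1u+\cdots$ \cite{Giv,Tel}. This means
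\begin{gather}
d\Psi=-\Psi[dU,R_1],\qquad dR_k=[dU,R_1]R_k-[dU,R_{k+1}],\label{eq:dR}\\
u\partial_uR+\mu R-u^{-1}[U,R]=0.\label{eq:uR}
\end{gather}
In particular $\mu=[U,R_1]$. So the diagonal blocks of $\mu$, with respect to the eigenspaces of $U$, vanish.

(1) Let $T_k$ be the first non-zero coefficient. Then $[U,T_k]=0$, so $T_k$ is block diagonal. Moreover $kT_k+[\mu,T_k]=[U,T_{k+1}]$. Taking diagonal blocks gives $kT_k=0$, a contradiction.

(2) If $R$ and $R'$ solve \eqref{eq:uR} at the base point, then (1) applies to $R'R^{-1}-1$. So the given data determine $R$ there. The flat coordinates $\tau$ satisfy $\partial\tau/\partial w_j=\eta(\bone,\Psi_j)\Psi_j$. Together with \eqref{eq:dR}, this expresses all derivatives of $\tau$, $\Psi$ and the $R_k$ as polynomials in $\Psi$ and the $R_k$. Hence the Taylor series of $\tau(w)$ is determined, and so is the product.
\end{proof}

\section{Non-commutative Hodge theory over the untwisted deformations}\label{sec:hodge}

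In this section and the next we assume that all $m_i$ are even, so that $W=W^\sharp$ and $S\subset\mathsf{SL}(V)$.

\para{The categorical Frobenius manifold.}
The object $\cG=\C^{\sf stab}\otimes\C[S]$ generates $\MF_S(W)$, and the Hochschild homology is even~\cite{PV1}. So the Hodge-to-de-Rham spectral sequence degenerates. Let $A$ be a minimal model of $\End(\cG)$, with the cyclic structure given by a constant volume form. Let $\omega\in HH_*(A)$ be the class of this form.

We use the following from~\cite[Sections 2 and 4]{Tu} and~\cite{AT}. The universal deformation $\cA$ has a smooth formal base $M$, and $\cV=HC^-_*(\cA)$ is a polarized VSHS over $M$. The module $\cV/u\cV$ is free of rank one over $HH^*(\cA)\cong T_M$. A vector field $X$ acts on it by $C_X=u\nabla_X \bmod u$.

Let $s$ be a good $\omega$-compatible splitting, and let $L$ be the flat extension of $\bigoplus_{k\geq1}u^{-k}\,\mathsf{Im}(s)$. For $a\in HH_*(A)$ there is a unique $\tilde a\in\cV$ congruent modulo $L$ to the flat extension of $s(a)$. In the frame $\{\tilde a\}$ the pairing is constant, and
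\[ \nabla_X=X+u^{-1}C_X,\qquad\nabla_{u\partial_u}=u\partial_u+\mu-u^{-1}C_\Eu .\]
The primitive form is $\tilde\omega$. The flat coordinate $\tau:M\to HH_*(A)$ is defined by $\tau(0)=0$ and $d\tau(X)=C_X\omega$. In this coordinate, multiplication by $X$ is $C_X$.

\para{Restriction to untwisted deformations.}
Choose a miniversal unfolding $F_o$ of $f_o$ for each orbit, linear in the parameters. Let $B$ be the product of the parameter spaces, with coordinates $b$. Put $F=\sum_iF_i$, an $S$-invariant polynomial on $V\times B$. The fixed space of $\sigma$ is $V^\sigma=\bigoplus_cV_c$, and
\begin{equation}\label{eq:Fsigma}
F^\sigma:=F|_{V^\sigma}=\sum_c|c|\,F_c .
\end{equation}
For an equivariant matrix factorization $(E,D)$, let $\ch_\sigma(E)$ be the top-degree part of the form $\mathsf{str}(\sigma e^{dD})$ on $V^\sigma$. These are the components of its Chern character~\cite{PV1,Seg}.

\begin{Proposition}\label{prop:B}
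\begin{enumerate}
\item The family $F$ defines a map $\iota:\widehat B\to M$ from the completion of $B$ at $0$. There is an isomorphism of modules with connection
\[ \iota^*\cV\cong\Big(\bigoplus_{\sigma\in S}\cH(F^\sigma)\Big)^S .\]
\item The operators $C_X$ on $\iota^*(\cV/u\cV)$, for all $X\in\iota^*T_M$, are spanned over $\C[[b]]$ by convergent operators with the following property. Let $b$ be small, and let $\bp$ be a non-degenerate critical point of $F_b$ near the origin. Let $E$ be a simple equivariant matrix factorization of $F_b-F_b(\bp)$ on the completion of $V$ along $S\bp$. Then $\ch(E)$ is a common eigenvector of these operators.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $\cO=\C[V]$. Consider pairs $(E,D)$, where $E$ is an equivariant $\Z/2\Z$-graded free $\cO[b]$-module of finite rank and $D$ is an odd equivariant operator. They form a curved dg category $\cD$ over $\C[b]$, with curvature $D^2-F$. We use two full subcategories. The first is the curved algebra $\cB=(\cO[b]\rtimes S,-F)$. The second is $\End(\cG)[b]$, with curvature $W-F$. The completion of the second is a deformation of $\End(\cG)$, and this defines $\iota$.

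We use normalized Hochschild complexes, and write $II$ for those of the second kind. The two inclusions give maps
\[ C_*(\End(\cG)[b])\to C^{II}_*(\cD)\leftarrow C_*^{II}(\cB),\]
and maps of cochains in the opposite directions. The maps for $\cB$ are quasi-isomorphisms~\cite{PP,Seg}. The maps for $\cG$ are quasi-isomorphisms at $b=0$, because $W$ has an isolated critical point~\cite{PP,Shk}. So they are quasi-isomorphisms after $b$-adic completion. Since they come from inclusions of subcategories, they respect cap products and the formulas defining the connection.

(1) Send a chain $a_0\sigma_0|\cdots|a_n\sigma_n$ of $\cB$ to the form
\[ \frac1{n!}\,a_0\,d(\sigma_0a_1)\wedge\cdots\wedge d(\sigma_0\cdots\sigma_{n-1}a_n)\quad\text{on }V^\sigma,\qquad\sigma=\sigma_0\cdots\sigma_n .\]
This is a quasi-isomorphism of mixed complexes onto the coinvariants of $\bigoplus_\sigma(\Omega^*_{V^\sigma}[b],dF^\sigma\wedge,d)$ \cite{CT,Seg}. We identify coinvariants with invariants.

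The connection on the chains of $\cB$ involves the length operator and the operators $b^{1|1}(h)+uB^{1|1}(h)$, where $h$ is the central element $F$ or $X(F)$. Under the above map, length becomes form degree and $b^{1|1}(h)$ becomes multiplication by $h$. The operator $B^{1|1}(h)$ becomes a multiple of $dh\wedge d$, which vanishes on top forms. Since every class is represented by top forms, we obtain the connection of $\cH(F^\sigma)$.

(2) The complex $C^{II,*}(\cB)$ is $\cO^S[b]$-linear and flat over $\C[b]$. Its canonical truncations in arity give an exhaustive filtration, bounded below. The spectral sequence starts with $HH^*(\cO\rtimes S)[b]$, so the cohomology is finitely generated over $\cO^S[b]$.

The fiber at $b=0$ computes $HH^*(A)$, which is even and supported at the origin. Apply Nakayama's lemma to one parameter at a time. It shows that the odd cohomology vanishes near the origin and that $HH^{II,*}(\cB)\to HH^*(A)$ is onto. Choose classes $\varphi$ lifting a basis. They generate $HH^*(\iota^*\cA)$ over $\C[[b]]$. They act $\cO^S[b]$-linearly on the coherent module $HH_*^{II}(\cB)$. Hence they act holomorphically on the bundle over a neighborhood of $0\in B$ formed by the critical points near the origin.

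Now specialize to the point $b$. Let $E'$ be the Koszul stabilization of $\bp$, induced from the trivial group to $S$. It is an object of $\cD_b$ with scalar curvature, and scalar curvature acts by zero on normalized complexes. The object $E$ is a summand of the completion of $E'$, cut out by an idempotent $e\in H^0\End(E')$ with $e\,H^0\End(E')\,e=\C e$. The class of the length zero chain $e$ is $\ch(E)$, by the boundary-bulk formula of~\cite{Seg,PV1}.

The arity zero component $\varphi_0(E')$ is central in $H^*\End(E')$. Therefore $\varphi\cap[e]=[\varphi_0(E')e]$ is a multiple of $[e]$.
\end{proof}

\section{The Frobenius manifold of a permutation orbifold}\label{sec:main}

Let $\zeta_i$ be the primitive form of $f_i$ attached to a homogeneous good basis. Let $\Omega_i$ be a homogeneous CohFT whose Frobenius manifold is the one defined by $\zeta_i$. Flat coordinates identify the germs $(B,0)$ and $(\ft,0)$. The map
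\[ \phi_i:H_i[[t,u]]\to\cH(F_i),\qquad v\mapsto u\nabla_v\zeta_i,\]
is an isomorphism of modules with connection. The flat coordinates, the product, and $\phi_i \bmod u$ are convergent~\cite{Her}.

Since $ud+k\,dF_c=k(\frac ukd+dF_c)$, the module $\cH(kF_c)$ is $\cH(F_c)$ with $u$ replaced by $u/k$. The same holds for the connections. Using \eqref{eq:Fsigma} and the Thom--Sebastiani isomorphism, define
\begin{equation}\label{eq:Phi}
\Phi_\sigma=\mathop{\boxtimes}_c\ |c|^{m_c}\,\phi_c(u/|c|)\ :\ H_\sigma[[t,u]]\to\cH(F^\sigma).
\end{equation}
These maps commute with $S$. No signs occur, because the $m_c$ are even. By Propositions~\ref{prop:A}(1) and~\ref{prop:B}(1), they give an isomorphism of modules with connection
\[ \Phi:H^S[[t,u]]\to\iota^*\cV .\]
Let $s$ be the splitting with image $\Phi(H^S)|_{t=0}$. We call it the \emph{induced splitting}. It does not change when the $\zeta_i$ are rescaled.

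\begin{Theorem}\label{thm:main}
The induced splitting is good and $\omega$-compatible. After multiplying the volume form by a constant, the associated Frobenius manifold of $\MF_S(W)$ is isomorphic to the Frobenius manifold of $\Omega^S$. Its potential is thus
\[ \sum_{r\geq3}\frac1{r!}\int_{\Mbar_{0,r}}\Omega^S_{0,r}(\tau,\dots,\tau),\qquad\tau\in H^S .\]
It is generically semisimple, and its Givental--Teleman theory is the shift of $\Omega^S$.
\end{Theorem}

We prove this in the remainder of the section. Let $\K$ be an algebraic closure of the fraction field of $\C[[t]]$. By Proposition~\ref{prop:A}(2), the product $\circ_{\Delta(t)}$ is semisimple over $\K$.

\para{Chern characters at Morse points.}
Let $t$ be small and such that every $F_i$ is Morse near the origin. The set $P_i$ of Section~\ref{sec:cohft} is then the set of critical points of $F_i$. Near $p\in P_i$ choose coordinates with $F_i-F_i(p)=\sum_{j=1}^{m_i/2}z_jz_j'$. Let $E_p$ be the tensor product of the rank one factorizations $(z_j,z_j')$. Then $H^*\End(E_p)=\C$ and $\ch(E_p)=\pm\bigwedge_jdz_j\wedge dz_j'$.

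The residue pairing of this form with itself depends neither on $p$ nor on $t$. The form $\phi_i(e_p)\bmod u$ is also supported at $p$, and $\eta$ is a constant multiple of the residue pairing. So we may rescale $\zeta_i$ once, and choose the signs of the $e_p$, so that
\begin{equation}\label{eq:norm}
\phi_i(e_p)\equiv\ch(E_p)\pmod u .
\end{equation}
The group $S_\bp$ acts on $E_\bp=\boxtimes_iE_{p_i}$ by permuting the factors with Koszul signs. The next lemma explains the constants in \eqref{eq:Phi}.

\begin{Lemma}\label{lem:ch}
For $\sigma\in S_\bp$ we have $\ch_\sigma(E_\bp)=\boxtimes_c\,|c|^{m_c}\,\ch(E_{p_c})$.
\end{Lemma}

\begin{proof}
Both sides are multiplicative. So we may take $\sigma$ to be a $k$-cycle and $E_p=(z,z')$, in which case $m_c=2$. Then $E_\bp$ is the exterior algebra on $\theta_1,\dots,\theta_k$, and $\sigma$ permutes the generators.

On $V^\sigma$ the differential is $z\theta+z'\theta^*$, where $\theta=\sum\theta_j$ and $\theta^*=\sum\partial/\partial\theta_j$. Write $\Lambda^*\C^k=\Lambda^*(\C\theta)\otimes\Lambda^*(\theta^\perp)$. The differential acts on the first factor and $\sigma$ on the second. The first factor contributes $k\cdot\ch(E_p)$, since $[\theta,\theta^*]=k$. The second contributes $\det(1-\sigma|\theta^\perp)=k$.
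\end{proof}

\para{Comparison of the products.}
From now on we identify $\iota^*\cV$ with $H^S[[t,u]]$ by $\Phi$.

\begin{Lemma}\label{lem:product}
The operators $C_X$, for $X\in\iota^*T_M$, are exactly the operators $a\,\circ_{\Delta(t)}$, for $a\in H^S[[t]]$.
\end{Lemma}

\begin{proof}
Let $t$ be a Morse parameter. By \eqref{eq:norm} and Lemma~\ref{lem:ch}, the vector $[\sigma,\bp]$ corresponds to $\ch_\sigma(E_\bp)$. Hence $\varepsilon_{\bp,\chi}$ is proportional to the Chern character of $\mathsf{Ind}_{S_\bp}^S(E_\bp\otimes\chi)$. This object is simple by Schur's lemma.

By Propositions~\ref{prop:A}(2) and~\ref{prop:B}(2), the convergent generators of the $C_X$ and the operators $a\,\circ_{\Delta(t)}$ are diagonal in the same basis. So they commute at Morse parameters, and therefore identically in $t$. An operator commuting with all multiplications is itself a multiplication. Thus the $C_X$ form a subalgebra of $H^S[[t]]$. The module $H^S[[t]]$ is cyclic over this subalgebra. A generator must be a unit, so the subalgebra is everything.
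\end{proof}

\para{Comparison of the pairings.}
Extend $\eta^S$ sesquilinearly in $u$. It is flat for the quantum connection.

\begin{Lemma}\label{lem:pairing}
The higher residue pairing on $\iota^*\cV$ equals $\lambda\eta^S$ for a constant $\lambda\neq0$.
\end{Lemma}

\begin{proof}
Write the higher residue pairing as $\eta^S(T-,-)$ with $T=T_0+T_1u+\cdots$. Both pairings are flat and non-degenerate, so $T$ is horizontal and invertible.

Flatness over the whole of $M$ shows that every $C_X$ is self-adjoint for the higher residue pairing modulo $u$. By Lemma~\ref{lem:product}, these operators are the multiplications, which are also self-adjoint for $\eta^S$. Hence $T_0$ commutes with them, and $T_0$ is a multiplication.

Horizontality gives $\partial_vT_0=-[\Delta(v)\circ,T_1]$. Therefore
\[ \partial_v\,\mathsf{tr}(T_0^k)=-k\,\mathsf{tr}\big(T_0^{k-1}[\Delta(v)\circ,T_1]\big)=0,\]
and the characteristic polynomial of $T_0$ is constant.

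Each $d_i$ is positive, since $f_i$ is degenerate, and $S$ acts faithfully on $I$. By \eqref{eq:deg}, the algebra $(H^S,\circ_0)$ is non-negatively graded with degree zero part $\C\bone$. So it is local, and $T_0$ has a single eigenvalue $\lambda$. Since the product is semisimple over $\K$, we get $T_0=\lambda$. Finally, Lemma~\ref{lem:rigid}(1) applied to $T-\lambda$ gives $T=\lambda$.
\end{proof}

\para{End of the proof of Theorem~\ref{thm:main}.}
By Lemma~\ref{lem:pairing} the splitting $s$ is Lagrangian. At $t=0$ we have $\nabla_{u\partial_u}=u\partial_u+\mu$, and $\Phi(\bone)$ is proportional to the volume form. So $s$ is good and $\omega$-compatible. Scale the volume form so that $\omega=\lambda^{-1/2}\Phi(\bone)$ at $t=u=0$, and replace $\Phi$ by $\lambda^{-1/2}\Phi$. Then $\Phi$ is an isometry which sends $\bone$ to $\omega$ at $t=u=0$.

In the frame $\Phi(H^S)$ we have $\nabla_v=\partial_v+u^{-1}\Delta(v)\circ$. So the flat extension of $a\in H^S$ lies in $a+u^{-1}H^S[u^{-1}][[t]]$. It follows that $\iota^*L=u^{-1}H^S[u^{-1}][[t]]$ and $\iota^*\tilde a=\Phi(a)$. Consequently $\iota^*\tau=\Delta(t)$.

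We now have two formal Frobenius structures on $H^S$, the categorical one and that of $\Omega^S$. They have the same metric, unit and $\mu$. They have the same Euler vector at $\Delta(t)$, because $\Phi$ respects $\nabla_{u\partial_u}$. They have the same product at $\Delta(t)$, because Lemma~\ref{lem:product} gives $C_X=(C_X\bone)\circ_{\Delta(t)}$.

Expand both structures around $\Delta(t)$. This gives two formal Frobenius manifolds over $\K$, semisimple at the base point. They coincide by Lemma~\ref{lem:rigid}(2). Their structure constants lie in $\C[[t,\tau]]$, so we may set $t=0$. This proves the genus zero statement.

Teleman's theorem~\cite{Tel} says that a semisimple CohFT with flat unit, homogeneous for an Euler field, is the one constructed by Givental from its Frobenius manifold. Applied to the shift of $\Omega^S$, it gives the last assertion. \qed

\section{Canonical splittings and mirror symmetry}\label{sec:mirror}

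Assume now that the $f_i$ are invertible. The $m_i$ are again arbitrary.

\para{The canonical splitting.}
For an invertible polynomial $g$, Tu proves that $\cH(g)$ has a unique homogeneous $G_g^{\sf max}$-equivariant splitting~\cite[Section 3]{Tu}. His canonical splitting for a diagonal group is made of these, one for each sector. By \eqref{eq:Fsigma}, the restriction of $W^\sharp$ to each fixed space is invertible, so the same recipe applies here.

\begin{Definition}\label{def:canonical}
The \emph{canonical splitting} of $\MF_S(W^\sharp)$ is given in the sector $\sigma$ by the unique homogeneous splitting equivariant for the maximal diagonal group of $(W^\sharp)^\sigma$. The same definition is used for $W$ plus any invariant sum of squares.
\end{Definition}

\para{The A-model.}
Let $\Omega_i$ be the FJRW theory of $(f_i^t,G^{\sf max}_{f_i^t})$, in the algebraic form of Polishchuk--Vaintrob~\cite{PV2}. It is homogeneous~\cite{Pol,HPSV}. By~\cite{HPSV}, its Frobenius manifold is that of the primitive form of $f_i$ attached to a good basis of monomials. If $f_i^t$ has no chain variable of weight $1/2$, one may use instead the analytic theory and~\cite{HLSW}.

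We have $G^{\sf max}_{W^t}=\prod_iG^{\sf max}_{f_i^t}$. A spin structure on $C$ for the group $G^{\sf max}_{W^t}\rtimes S$ therefore consists of an $S$-cover of $C$ and an $f_o^t$-structure on each part $\widetilde C_o$ of the associated cover. Sections of the associated vector bundle on $C$ are sections of the spin bundles on $\widetilde C$. The Witten equation for $W^t$ on $C$ is the Witten equation for the $f_o^t$ on $\widetilde C$. This leads, as in~\cite{Cos}, to the following definition.

\begin{Definition}\label{def:FJRW}
The FJRW theory of $(W^t,G^{\sf max}_{W^t}\rtimes S)$ is the CohFT $\Omega^S$.
\end{Definition}

\para{Proof of Theorem~\ref{thm:mirror}, parts (1) and (2).}
The map $\alpha\mapsto\alpha\wedge dy$ identifies $\cH(F_i)$ with $\cH(F_i+y^2)$, including the connections. So Theorem~\ref{thm:main} applies to $W^\sharp$ and the $\Omega_i$. At $t=0$ the image of $H_i$ under $\phi_i$ is spanned by monomial forms. Hence the induced splitting is spanned by monomial forms in every sector. It is therefore homogeneous and equivariant in every sector, so it is the canonical splitting. \qed

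\para{Removing the squares.}
The proof of the next lemma is the induction on $2$-groups used by Tornehave and Bouc in the study of units of Burnside rings.

\begin{Lemma}\label{lem:spin}
Let $Q$ be a real representation of a finite group, with $\dim Q^T$ even for every subgroup $T$. Then $Q$ is $\mathsf{Spin}^c$.
\end{Lemma}

\begin{proof}
The obstructions $w_1$ and $W_3$ are $2$-torsion, so we may restrict to a Sylow $2$-subgroup $\Gamma$. Call a real representation \emph{paired} if it is a direct sum of complex representations and of representations $Y\oplus Y'$, where $Y$ and $Y'$ are real with Galois conjugate characters.

A paired representation is $\mathsf{Spin}^c$. Indeed, the determinant and the $\mathsf{Pin}$ cover of the orthogonal group are defined over $\mathbb Q$. So $Y$ and $Y'$ have the same $w_1$ and $w_2$. Then $w_1(Y\oplus Y')=0$, and $w_2(Y\oplus Y')=w_1(Y)^2$ has an integral lift.

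We show by induction on $|\Gamma|$ that $Q$ is paired. This is clear for the trivial group. If $z$ is a central involution, then $Q^z$ satisfies the hypothesis for $\Gamma/\langle z\rangle$, and its complement satisfies it for $\Gamma$. So we may assume that $Q\neq0$ and that every central involution acts by $-1$. There is then exactly one central involution $z$.

Suppose $\Gamma$ has a normal subgroup $\{1,z,e,ez\}\cong(\Z/2\Z)^2$. Its centralizer $\Gamma'$ has index two, and $Q=Q^e\oplus Q^{ez}=\mathsf{Ind}_{\Gamma'}^\Gamma Q^e$. The representation $Q^e$ of $\Gamma'/\langle e\rangle$ is paired by induction. Hence so is $Q$.

Otherwise $\Gamma$ is cyclic, generalized quaternion, dihedral or semidihedral. The constituents of $Q$ are faithful, and the faithful irreducible representations of such a group form one Galois orbit. They admit a complex structure unless $\Gamma$ is $\Z/2\Z$ or dihedral. In these two cases, take $T$ trivial or generated by a reflection, respectively. Each constituent then has a one-dimensional fixed space. So the number of constituents is even.
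\end{proof}

\para{Proof of Theorem~\ref{thm:mirror}, part (3).}
Let $\epsilon\in\{0,1\}$ be the parity of $\dim V$. Let $Q$ be the permutation representation on the $y_i$, plus $\epsilon$ trivial lines, and let $q$ be its sum of squares. For every $T\subset S$ we have $\dim Q^T\equiv\dim V^T+\epsilon \pmod 2$, which is even by \eqref{eq:PC}.

By Lemma~\ref{lem:spin}, the spinor module is an $S$-equivariant matrix factorization of $q$. So Kn\"orrer periodicity is $S$-equivariant, and it gives equivalences
\[ \MF_S(W+\epsilon y_0^2)\simeq\MF_S(W+\epsilon y_0^2+q)\simeq\MF_S(W^\sharp).\]
In each sector, a Kn\"orrer functor acts by the exterior product with the Chern character of the spinor module. By homogeneity this is a constant multiple of the volume form in the quadratic variables. Hence the equivalences preserve the canonical splittings, and they preserve $\omega$ up to a constant. \qed

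\section{Two copies of the cubic}\label{sec:cubic}

Take $f_1=f_2=x^3$ and $S=\Z/2\Z$. Then $\Omega$ is the $3$-spin theory, with $H=\langle\bone,x\rangle$ and $\langle x,x,x,x\rangle_0=\frac13$. Let $\sigma_0,\sigma_1$ be the copies of $\bone,x$ in the twisted sector, and put $X=\sigma_0$. Formula \eqref{eq:3pt} gives
\[ X^2=\Delta(x),\qquad X^3=2\sigma_1,\qquad X^4=2\,x\otimes x,\qquad X^5=0,\]
with $\deg X^k=k/6$.

The Frobenius manifold is generically semisimple, and its flat coordinates have degrees $\frac66,\frac56,\dots,\frac26$. Hertling shows that a generically semisimple Frobenius manifold with positive degrees comes from a finite Coxeter group~\cite[Theorem 5.25]{Her}. Here the group is of type $A_5$. By Teleman's theorem, $\Omega^S$ is therefore the $6$-spin theory, up to rescaling.

\para{A numerical check.}
In the $6$-spin theory, the correlators $\langle X^2,X^2,X^2,X^4\rangle_0$ and $\langle X^3,X^3,X^3,X\rangle_0$ are equal. In $\Omega^S$ the first comes from the trivial cover, and equals $2\cdot\frac12\cdot2\cdot\frac13=\frac23$. The second comes from covers of genus one.

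Let $\delta_k\subset\Mbar_{1,3}$ be the divisor of rational tails with $k$ markings. Restricting to the boundary and using the gluing axiom, one finds
\[ \Omega_{1,3}(x,x,x)=\tfrac1{36}\delta_{\rm irr}+\tfrac13(\delta_2+\delta_3).\]
The Legendre family has six nodes in total and no rational tails. The stack of double covers has degree $\frac12$ over $\Mbar_{0,4}$. So the second correlator is $8\cdot\frac12\cdot\frac6{36}=\frac23$, as required.

\section{Quotients of the quintic}\label{sec:quintic}

Let $W=x_1^5+\cdots+x_5^5$ and $S\subset A_5$. Let $J\cong\Z/5\Z$ act on the $x_i$ by scalars and trivially on the $y_i$. The pair $(W,J\times S)$ is the Landau--Ginzburg phase of the Calabi--Yau orbifold $[X/S]$.

We work with $\MF_{J\times S}(W^\sharp)$. As in Section~\ref{sec:mirror}, this is equivalent to $\MF_{J\times S}(W+y_0^2)$ whenever the permutation representation is $\mathsf{Spin}^c$. That is the case under \eqref{eq:PC}, and also for every cyclic $S\subset A_5$. Let $\Omega$ be the $5$-spin theory.

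\begin{Theorem}\label{thm:quintic}
The canonical splitting of $\MF_S(W^\sharp)$ induces a splitting of the even Hochschild homology of $\MF_{J\times S}(W^\sharp)$. Up to a constant factor, the associated genus zero potential is
\[ \sum_{r\geq3}\frac1{r!}\int_{\Mbar_{0,r}}\Omega^S_{0,r}(\tau,\dots,\tau),\]
where $\tau$ ranges over the part of $H^S$ of integer degree.
\end{Theorem}

\begin{proof}
The category is generated by $A\rtimes J$. Consider a sector $j\sigma$ with $j\neq1$. If $\sigma$ is a $5$-cycle, the fixed space in the variables $x$ is a line. None of the forms $x^kdx$ with $0\leq k\leq3$ is $J$-invariant, so the sector vanishes. Otherwise the fixed space in the $x$ is zero. The fixed space in the $y$ has odd dimension, because $\sigma$ is even. So the sector is odd.

Thus the even Hochschild homology of $A\rtimes J$ is $HH_*(A)^J$. By duality, the even cohomology is $HH^*(A)^J$. Choose the universal deformation $\cA$ equivariantly for $J$. Then $(\cA|_{M^J})\rtimes J$ is the universal deformation of $A\rtimes J$. Its even VSHS is $(\cV|_{M^J})^J$, with the pairing rescaled by a constant, by the chain map of~\cite[Section 5]{Tu}. The splitting is $J$-equivariant and $\omega$ is invariant. So the Frobenius manifold of $A\rtimes J$ is the submanifold $M^J$.

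The generator of $J$ acts on $\bigotimes_cx^{a_c}\in H_\sigma$ by $\exp\big(\frac{2\pi\sqrt{-1}}5\sum_c(a_c+1)\big)$. If $\sigma$ has $\ell$ cycles, then $\ell$ is odd, and \eqref{eq:deg} gives
\[ 5\deg=\sum_ca_c+\tfrac32(5-\ell)\equiv\sum_c(a_c+1)\pmod5 .\]
So $M^J$ is the part of integer degree, and Theorem~\ref{thm:main} applies.
\end{proof}

On the A-side, the states of integer degree are those in the sectors of $(G^{\sf max}_W\cap\mathsf{SL}_5)\rtimes S$. This is Takahashi's dual of $J\times S$. The Frobenius manifold of Theorem~\ref{thm:quintic} is nowhere semisimple.

For example, let $S=\langle(12)(34)\rangle$. There are six twisted marginal directions, namely $x^{a_1}\otimes x^{a_2}\otimes x^{a_3}$ with $a_1+a_2+a_3=2$. They correspond to the holomorphic one-forms on the plane quintic in $X$ fixed by $S$. Consider a Taylor coefficient of the potential with $2h+2$ of these insertions. By Theorem~\ref{thm:quintic}, it is an integral over the space of hyperelliptic covers of genus $h$. The integrand is a product of two $5$-spin classes of genus $h$ and one of genus zero.

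\end{document}
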